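\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\CC{\mathbb{C}}
\def\cH{\mathrel{\mathcal{H}}}
\def\cL{\mathrel{\mathcal{L}}}
\def\cR{\mathrel{\mathcal{R}}}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{On inverses along a pair and generalized inverses defined by equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Mary's inverse along an element to an inverse along a pair of
elements. We prove that for complex matrices, and in any $*$-regular ring,
every generalized inverse that is uniquely defined by $*$-semigroup equations
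is obtained by products, adjoints and inverses along pairs. Inverses along
an element and Drazin's $(b,c)$-inverses do not suffice, even when iterated.
We also show that a complex matrix has at most four inner inverses of this
kind, and that in general semigroups no finite list of equational
constructions produces all the others.
\end{abstract}

Mary \cite{Mary} proved that the group, Drazin and Moore--Penrose inverses of
$a$ are its inverses along $a$, $a^m$ and $a^*$, and deduced their uniqueness
and double commuting properties from those of the inverse along an element.
The existence criterion was later simplified in \cite{MP}. Drazin
\cite{Drazin12,Drazin13} extended the theory to the $(b,c)$-inverse, which
also covers the core and dual core inverses \cite{BT,RDD}, and outer inverses
with arbitrary prescribed ideals are studied in \cite{Morillas}. In each of
these works the known inverses are checked one by one. Is there a
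construction that accounts for \emph{all} the inverses that equations can
define? Since any outer inverse $x$ is trivially an inverse along $x$, the
construction must start from the given data.

We answer this question for multiplicative equations, with any number of
parameters and auxiliary unknowns, that determine their solution uniquely in
every semigroup with involution. Our main result (theorem \ref{main}) states
that in a $*$-regular ring three classes coincide: the elements determined by
such equations, the elements that double commute with the data and their
adjoints in every oversemigroup, and the elements obtained from the data by
products, adjoints and inverses along pairs. Mary's theorem thus extends from
three inverses to all equationally defined ones, and the bicommutant theorem
acquires a converse. Pairs are necessary, and the result fails for general
$*$-regular semigroups. We rely on Isbell's theory of dominions
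\cite{Isbell}, whose link with definability is well known
\cite{Bacsich,CKM}. The main new step is theorem \ref{closed}, which extends
the theorem of Howie and Isbell \cite{HI} that an inverse subsemigroup is its
own dominion.

Section 1 fixes the notation and lists the results we quote. Section 2
introduces the inverse along a set, and section 3 proves the main theorem.
Section 4 shows that the classical inverses are the only ones of their kind.
Section 5 contains the counterexamples for general semigroups.

\section{Preliminaries}

Throughout, $S$ is a semigroup and $S^1$ is $S$ with a new identity adjoined.
The bicommutant of a subset $A$ is written $A''$. Green's relations are
$a\cR b$ if $aS^1=bS^1$, $a\cL b$ if $S^1a=S^1b$, and $a\cH b$ if both hold.

\subsection*{Generalized inverses}

An element $x$ is an inner inverse of $a$ if $axa=a$, and an outer inverse if
$xax=x$. A semigroup is regular if each element has an inner inverse. The
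Drazin inverse \cite{Drazin58} is the outer inverse that commutes with $a$
and satisfies $a^{m+1}x=a^m$ for some $m\geq1$. For $m=1$ it is the group
inverse $a^\sharp$.

In a $*$-semigroup (a semigroup with involution), the Moore--Penrose inverse
$a^+$ \cite{Penrose} is the inner and outer inverse for which $aa^+$ and
$a^+a$ are projections, that is, self-adjoint idempotents. A $*$-semigroup,
or a unital ring with involution, is \emph{$*$-regular} if $a^+$ exists for
every $a$. The basic example is $M_n(\CC)$. Two projections with $pS=qS$ are
equal, since $p=(qp)^*=pq=q$. In a regular ring, the sum and the intersection
of two principal left (or right) ideals are generated by idempotents
\cite{vN}.

The $(b,c)$-inverse of $a$ \cite{Drazin12} is the element $x$ such that
\begin{equation}\label{bc}
x\in bS\cap Sc,\qquad xab=b,\qquad cax=c .
\end{equation}
It is an outer inverse, and one may replace $S$ by $S^1$ in (\ref{bc}). The
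inverse of $a$ along $d$, written $a^{\parallel d}$, is the $(d,d)$-inverse.
By \cite{Mary}, $a^{\parallel d}=d(ad)^\sharp$, and $a^\sharp$ and $a^+$ are
the inverses along $a$ and $a^*$. The core and dual core inverses are the
$(a,a^*)$- and $(a^*,a)$-inverses \cite{RDD}. All these inverses are unique
when they exist.

\subsection*{Dominions}

Let $U$ be a subsemigroup of $S$. Its \emph{dominion} $\Dom(U)$ is the set of
$z\in S$ such that $f(z)=g(z)$ for all homomorphisms $f,g:S\to T$ that agree
on $U$. It is a subsemigroup containing $U$, and $\Dom(\Dom(U))=\Dom(U)$.

A \emph{zigzag of length $m\geq0$} over $U$ consists of
$u_0,\dots,u_{2m}\in U$ and $x_1,\dots,x_m,y_1,\dots,y_m\in S$ such that,
with $x_0=y_{m+1}=1$,
\begin{equation}\label{zig}
x_{i-1}u_{2i-2}=x_iu_{2i-1},\qquad u_{2i-1}y_i=u_{2i}y_{i+1}
\qquad(1\leq i\leq m).
\end{equation}
The product $x_iu_{2i}y_{i+1}$ is then independent of $i$. This element
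$u_0y_1=x_mu_{2m}$ is the \emph{value} of the zigzag.

\begin{theorem}[Isbell \cite{Isbell}, see also \cite{Howie}]\label{isbell}
$\Dom(U)$ is the set of values of zigzags over $U$.
\end{theorem}

We also need the Church--Rosser lemma.

\begin{lemma}[\cite{Newman}]\label{CR}
Let $\to$ be a reflexive relation such that $\alpha\to\beta_1$ and
$\alpha\to\beta_2$ imply $\beta_1\to\gamma$ and $\beta_2\to\gamma$ for some
$\gamma$. If two elements are related by the equivalence that $\to$
generates, then finite chains of arrows lead from both to a common element.
\end{lemma}

\section{A wider generalized inverse: the inverse along a set}

For a nonempty subset $D$ of $S$, put
$$I_D=\bigcap_{d\in D}dS^1,\qquad J_D=\bigcap_{d\in D}S^1d .$$
The results of this section follow the pattern of \cite{Mary,Drazin12}.

\begin{theorem}\label{equiv}
Let $a,x\in S$. The following statements are equivalent:
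\begin{enumerate}
\item $x\in I_D\cap J_D$, $xas=s$ for all $s\in I_D$, and $tax=t$ for all
$t\in J_D$;
\item $xax=x$, $xS^1=I_D$ and $S^1x=J_D$.
\end{enumerate}
\end{theorem}

\begin{proof}
$[1\Rightarrow2]$ Taking $s=x$ gives $xax=x$. We have $xS^1\subseteq I_D$
because $x\in I_D$, and the equality $s=xas$ gives the reverse inclusion. The
case of $J_D$ is dual.

$[2\Rightarrow1]$ Since $xax=x$, the element $xa$ is a left identity on
$xS^1$ and $ax$ is a right identity on $S^1x$.
\end{proof}

\begin{definition}
Such an element $x$ is an \textbf{inverse of $a$ along $D$}, written
$a^{\parallel D}$. If $D=\{d,d'\}$, where $d=d'$ is allowed, we call it an
\textbf{inverse along a pair}.
\end{definition}

For $D=\{d\}$ this is the inverse along $d$. For matrices, it is the outer
inverse whose range is the intersection of the ranges of the members of $D$
and whose kernel is the sum of their kernels.

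\begin{theorem}\label{exun}
Let $a\in S$.
\begin{enumerate}
\item $a$ is invertible along $D$ if and only if there are $b,c\in S$ with
$I_D=bS^1$, $J_D=S^1c$ and $b\cL cab\cR c$.
\item The inverse along $D$ is unique. It is the $(b,c)$-inverse of $a$ for
any generators $b$ of $I_D$ and $c$ of $J_D$.
\item $a^{\parallel D}\in(\{a\}\cup D)''$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textsc{Existence.} If $x$ is an inverse along $D$, take $b=c=x$. Conversely,
let $b=scab$ and $c=cabt$ with $s,t\in S^1$. Then $x=sc=bt$ lies in
$I_D\cap J_D$ and satisfies $xab=b$ and $cax=c$. This gives statement 1 of
theorem \ref{equiv}.

\textsc{Uniqueness.} Two inverses $x,x'$ satisfy $x'=xax'=x$. Statement 1 of
theorem \ref{equiv} gives (\ref{bc}) for any generators $b$ and $c$.

\textsc{Commutation.} Let $g$ commute with $a$ and with the members of $D$,
and let $x=a^{\parallel D}$. Then $gx\in I_D$ and $xg\in J_D$, so
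$gx=xagx=xgax=xg$.
\end{proof}

\begin{example}\label{ex3}
In $M_3(\CC)$, let
$$a=\begin{pmatrix}1&1&0\\0&0&0\\0&0&1\end{pmatrix},\qquad
x=\begin{pmatrix}0&0&0\\0&0&0\\0&0&1\end{pmatrix}.$$
The ranges of $a$ and $a^*$ intersect in the range of the projection $x$, and
$xax=x$. Hence $x=a^{\parallel\{a,a^*\}}$. We claim that no sequence of
products, adjoints and $(b,c)$-inverses leads from $a$ to $x$.

Let $\xi_1=(1,0)^T$, $\xi_2=(1,1)^T$ and
$$V=\{\lambda\xi_i\xi_j^*\oplus(1):\ \lambda>0,\ i,j\in\{1,2\}\}.$$
This set contains $a$ but not $x$. It is a $*$-subsemigroup because all the
$\xi_i^*\xi_j$ are positive. It is closed under $^+$ because
$(\xi_i\xi_j^*)^+$ is a positive multiple of $\xi_j\xi_i^*$. Finally, let
$b,c,g\in V$ and let $y=bt=sc$ be the $(b,c)$-inverse of $g$. With $w=cgb$ we
have $b=sw$ and $c=wt$, so $y=swt=bw^+c\in V$.
\end{example}

\section{Inverses along a pair and inverses defined by equations}

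\begin{definition}\label{rigid}
A \textbf{system} is a finite set of equations between nonempty words in one
or more parameters, a main unknown $X$ and possibly some auxiliary unknowns.
It is \textbf{rigid} if, in every semigroup and for all values of the
parameters, any two solutions have the same $X$. An element of $S$ is
\textbf{determined} by a subset $A$ if it is the value of $X$ in a solution
of a rigid system with parameters in $A$. Allowing starred letters and using
$*$-semigroups, we define \textbf{rigid $*$-systems} and
\textbf{$*$-determined} elements in the same way.
\end{definition}

A rigid system need not always have a solution. Penrose's equations, Drazin's
equations for a given $m$, and (\ref{bc}) written as $X=bY=Y'c$, $Xab=b$,
$caX=c$, are rigid. Substituting rigid systems into one another gives rigid
systems, so all inverses composed from these are covered too.

The next proposition is essentially known. The equivalence of 1 and 2 is a
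case of the general description of dominions by definability
\cite{Bacsich,CKM}, and 3 is the semigroup form of a familiar criterion for
rings (compare \cite{Silver}).

\begin{proposition}\label{det}
Let $U$ be the subsemigroup (resp.\ $*$-subsemigroup) of $S$ generated by a
nonempty set $A$, and let $z\in S$. The following statements are equivalent:
\begin{enumerate}
\item $z$ is determined (resp.\ $*$-determined) by $A$;
\item $z\in\Dom(U)$;
\item $z\in U''$ in every oversemigroup of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
$[1\Rightarrow2]$ Let $f,g:S\to T$ agree on $U$. They map a solution of a
system to two solutions with the same parameters, so $f(z)=g(z)$. For
$*$-systems, give $T\times T^{\mathrm{op}}$ the involution $(s,t)^*=(t,s)$.
The same argument applies to the $*$-homomorphisms $s\mapsto(f(s),f(s^*))$
and $s\mapsto(g(s),g(s^*))$, which agree on $U$.

$[2\Rightarrow1]$ Take a zigzag with value $z$ and write each $u_j$ as a word
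in the generators. Equations (\ref{zig}) and $X=u_0y_1$ form a system with
auxiliary unknowns $x_i,y_i$. If $(x_i,y_i)$ and $(x_i',y_i')$ both satisfy
(\ref{zig}), then so does $(x_i,y_i')$. Hence $u_0y_1'=x_mu_{2m}=u_0y_1$, and
the system is rigid.

$[2\Rightarrow3]$ If $c$ commutes with the elements of $U$, then (\ref{zig})
gives
$$x_{i-1}cu_{2i-2}y_i=x_iu_{2i-1}cy_i=x_icu_{2i}y_{i+1}
\qquad(1\leq i\leq m).$$
Therefore $cz=cu_0y_1=x_mcu_{2m}=zc$.

$[3\Rightarrow2]$ Let $f,g:S\to T$ agree on $U$. Adjoin to $S$ a new zero and
symbols $[t]$ for $t\in T^1$, with $s[t]=[f(s)t]$, $[t]s=[tg(s)]$ and
$[t][t']=0$. In this oversemigroup $[1]$ commutes with the elements of $U$,
hence with $z$. This says that $f(z)=g(z)$.
\end{proof}

We must therefore evaluate zigzags of arbitrary length. The following theorem
does so, and needs no involution.

\begin{theorem}\label{closed}
Let $U$ be a regular subsemigroup of a semigroup $S$. Suppose that for all
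idempotents $e,f\in U$, the set $eS\cap fS$ is empty or of the form $gS$ with
$g\in U$, and the set $Se\cap Sf$ is empty or of the form $Sg'$ with
$g'\in U$. Then $\Dom(U)=U$.
\end{theorem}

\begin{proof}
As $U$ is regular, $g$ and $g'$ may be taken idempotent, and the hypothesis
carries over to $U^1\subseteq S^1$. Define a relation on $S^1\times S^1$ by
$$(s,t)\to(su,vt)$$
whenever $u,v\in U^1$, the product $e=uv$ is idempotent, and $et=t$ or
$se=s$. This relation is reflexive. An arrow does not change the product of
the two entries, and an entry that lies in $U^1$ stays in $U^1$.

Let $w,w'\in U^1$ with $ww'w=w$. For all $s,t\in S^1$ we have
\begin{equation}\label{valley}
(sw,t)\to(sw,w'wt)\qquad\text{and}\qquad(s,wt)\to(sw,w'wt),
\end{equation}
by the choices $(u,v)=(1,w'w)$ and $(u,v)=(w,w')$ respectively.

We now check the hypothesis of lemma \ref{CR}. Let $(s,t)\to(su_i,v_it)$ for
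$i=1,2$, with $e_i=u_iv_i$. Up to exchanging the indices, there are three
cases.

\textsc{Case $e_1t=e_2t=t$.} Then $t\in e_1S^1\cap e_2S^1=gS^1$ for an
idempotent $g\in U^1$, so $gt=t$ and $e_ig=g$. Take $(u,v)=(v_ig,u_i)$. The
product $v_igu_i$ is idempotent, and $(v_igu_i)v_it=v_it$. Hence
$$(su_i,v_it)\to(se_ig,e_it)=(sg,t)\qquad(i=1,2).$$

\textsc{Case $se_1=se_2=s$.} Then $s\in S^1e_1\cap S^1e_2=S^1g$ for an
idempotent $g\in U^1$, so $sg=s$ and $ge_i=g$. Take $(u,v)=(v_i,gu_i)$. The
product $v_igu_i$ is idempotent, and $su_i(v_igu_i)=su_i$. Hence
$$(su_i,v_it)\to(se_i,ge_it)=(s,gt)\qquad(i=1,2).$$

\textsc{Case $e_1t=t$ and $se_2=s$.} Put $w=v_2u_1$, $s'=su_2$ and $t'=v_1t$.
Then $(su_1,v_1t)=(s'w,t')$ and $(su_2,v_2t)=(s',wt')$, so (\ref{valley})
applies.

Finally, let $z\in\Dom(U)$, and take a zigzag with value $z$. Write $\sim$
for the equivalence generated by $\to$. By (\ref{valley}) and (\ref{zig}),
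\begin{align*}
(1,z)=(1,u_0y_1)&\sim(u_0,y_1)=(x_1u_1,y_1)\sim(x_1,u_1y_1)=(x_1,u_2y_2)\\
&\sim\dots\sim(x_mu_{2m},1)=(z,1).
\end{align*}
By lemma \ref{CR}, chains of arrows lead from $(1,z)$ and from $(z,1)$ to a
common pair $(s,t)$. The first chain shows that $s\in U^1$, and the second
that $t\in U^1$. Thus $z=st\in U^1\cap S=U$.
\end{proof}

If $U$ is an inverse semigroup, then $eS\cap fS=efS$ and $Se\cap Sf=Sef$, so
we recover the theorem of Howie and Isbell.

In the opposite direction, we show that the intersection of two ranges can be
defined without addition. The equations below are a multiplicative form of
Ando's complementability condition \cite{Ando}.

\begin{lemma}\label{meet}
Let $p,q$ be projections of a $*$-semigroup $S$.
\begin{enumerate}
\item If $py=p$ and $pqy=qy$, then $qy$ is a projection and $qyS=pS\cap qS$.
\item If $S$ is a $*$-regular ring, such an element $y$ exists.
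\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $m=qy$, so that $m^*=y^*q=y^*qp$. Then
$m^*m=m^*y=y^*qpy=y^*qp=m^*$, and it follows that $m$ is a projection.
Clearly $m\in pS\cap qS$. If $s\in pS\cap qS$, then $ms=y^*qs=y^*ps=ps=s$.

2. Write $Sp\cap Sq=Sm$ with $m$ a projection, and $Sp+Sq=Se$ with $e$
idempotent. From $mp=mq=m$ we get $pm=qm=m$. If $sp+tq=0$, then $tq\in Sm$,
so $tq=tqm=tm$. Hence $\varphi(sp+tq)=sp+tm$ defines a homomorphism of left
modules $Se\to S$. Put $y=\varphi(e)$. Then $py=\varphi(p)=p$ and
$qy=\varphi(q)=m=pm$.
\end{proof}

In a $*$-regular ring, let $d\sqcap d'$ be the projection that generates
$dS\cap d'S$. Apply the lemma to $p=dd^+$ and $q=d'd'^+$, with $d^+$ and
$d'^+$ introduced as auxiliary unknowns through Penrose's equations. This
shows that $d\sqcap d'$ is given by a rigid $*$-system. Moreover, whenever
the left side exists,
\begin{equation}\label{formula}
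a^{\parallel\{d,d'\}}=(cab)^+,\qquad\text{where }b=d\sqcap d'
\text{ and }c=d^*\sqcap d'^* .
\end{equation}
Indeed, by theorem \ref{exun} the left side is the $(b,c)$-inverse $x$ of
$a$. So $x=bx=xc$, $x(cab)=b$ and $(cab)x=c$, and Penrose's equations follow.

We can now state the main theorem. For a nonempty subset $A$ of a
$*$-semigroup, let $\overline A$ be the smallest $*$-subsemigroup that
contains $A$ and contains every existing inverse $a^{\parallel\{d,d'\}}$ with
$a,d,d'\in\overline A$.

\begin{theorem}\label{main}
Let $S$ be a $*$-regular semigroup in which the intersection of two principal
right ideals is empty or principal. Then every element $*$-determined by $A$
belongs to $\overline A$.

If $S$ is a $*$-regular ring, the following statements are equivalent for
$x\in S$:
\begin{enumerate}
\item $x$ is $*$-determined by $A$;
\item $x\in(A\cup A^*)''$ in every oversemigroup of $(S,\cdot)$;
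\item $x\in\overline A$, that is, $x$ is obtained from $A$ by finitely many
products, adjoints and inverses along pairs.
\end{enumerate}
\end{theorem}

\begin{proof}
The semigroup $\overline A$ is regular because $a^+=a^{\parallel a^*}$. Let
$e,f\in\overline A$ with $eS\cap fS$ nonempty, say equal to $gS$. Put
$p=ee^+$, $q=ff^+$ and $m=gg^+$. Then $mS=pS\cap qS$, and taking adjoints
gives $Sm=Sp\cap Sq$. Also $mpm=m$. Hence
$m=p^{\parallel\{p,q\}}\in\overline A$, and $eS\cap fS=mS$. The condition on
left ideals in theorem \ref{closed} follows by taking adjoints. Thus
$\Dom(\overline A)=\overline A$, and proposition \ref{det} gives the first
assertion.

Now let $S$ be a $*$-regular ring. We have just proved $1\Rightarrow3$, and
$1\Leftrightarrow2$ is proposition \ref{det}. For $3\Rightarrow1$, let $V$ be
the set of elements $*$-determined by $A$. It is closed under the involution,
and it is a dominion, so it is a $*$-subsemigroup with $\Dom(V)=V$. Every
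element $*$-determined by $V$ therefore lies in $V$. In particular $V$ is
closed under $^+$ and $\sqcap$, and (\ref{formula}) gives
$\overline A\subseteq V$.
\end{proof}

The resulting formula can be chosen independently of the ring and of the
data. By a \emph{term} we mean an expression built from the parameters by
products, $^*$, $^+$ and $\sqcap$.

\begin{corollary}\label{terms}
For each rigid $*$-system there is a term $\tau$ such that every solution in
every $*$-regular ring satisfies $X=\tau$. Conversely, each term is defined
by a rigid $*$-system that has a solution for all parameters in all
$*$-regular rings.
\end{corollary}

\begin{proof}
Suppose that each term $\tau$ fails for some solution in some $*$-regular
ring $S_\tau$. These solutions form a solution in the $*$-regular ring
$\prod_\tau S_\tau$, where terms are computed coordinatewise. By theorem
\ref{main} and (\ref{formula}), its main unknown is the value of a term
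$\tau_0$. The coordinate $\tau_0$ gives a contradiction. For the converse,
introduce an unknown for each subterm and use the rigid $*$-systems for $^+$
and $\sqcap$.
\end{proof}

\begin{example}
Put $m=a\sqcap a^*$ and $x=(am)^+$. Since $x\in(am)^*S\subseteq mS$, we have
$xax=x(am)x=x$. So $x$ is an outer inverse of $a$ that is defined by a rigid
$*$-system and exists for every complex square matrix. For the matrix $a$ of
example \ref{ex3}, it is the matrix $x$ given there. Theorem \ref{main}
therefore becomes false if inverses along pairs are replaced by inverses
along an element, or by $(b,c)$-inverses.
\end{example}

\section{Inverses defined by equations and classical inverses}

When $a$ is the only parameter, we obtain a converse to Mary's description of
the classical inverses. For inner inverses of matrices, uniqueness is needed
only among matrices.

\begin{theorem}\label{classical}
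Let $a,x\in S$, where $S$ is a $*$-semigroup in 2 and $S=M_n(\CC)$ in 3.
\begin{enumerate}
\item Let $x$ be determined by $\{a\}$. If $xax=x$, then $x$ is the Drazin
inverse of $a$. If $axa=a$, then $x$ is the group inverse of $a$.
\item Suppose that $a^2\cR a\Leftrightarrow a^2\cL a$. If $x$ is
$*$-determined by $\{a\}$ and $axa=a$, then $x$ is the group, Moore--Penrose,
core or dual core inverse of $a$.
\item Let $\Sigma$ be a $*$-system with one parameter that admits at most one
value of $X$ at each complex square matrix, of any size. If $x$ is its value
at $a$ and $axa=a$, then $x$ is the inverse of $a$ along $a$, $a^*$, $aa^*$
or $a^*a$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textsc{Semigroups.} By proposition \ref{det}, $x$ commutes with $a$ and is
the value of a zigzag in which the $u_j$ are powers of $a$. Since the $u_j$
commute, induction on $i$ gives
$$u_1u_3\cdots u_{2i-1}x=u_0u_2\cdots u_{2i}y_{i+1}.$$
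For $i=m$ this reads $a^kx=a^l$, with $k\geq0$ and $l\geq1$. If $xax=x$, then
$a^{l+1}x=a^kxax=a^l$, so $x$ is the Drazin inverse. If $axa=a$, write
$x=u_0y_1=at$ with $t\in S^1$. Then $xax=axat=x$, so $x=a^\sharp$.

\textsc{Semigroups with involution.} From $x=u_0y_1=x_mu_{2m}$ we get
\begin{equation}\label{ends}
x\in bS^1\cap S^1c\qquad\text{for some }b,c\in\{a,a^*\}.
\end{equation}
We show that (\ref{ends}) and $axa=a$ imply $xab=b$. Write $x=bt$.

If $b=a^*$, then $(xa)^*xa=a^*t^*axa=a^*t^*a=(xa)^*$. So $xa$ is
self-adjoint, and $xaa^*=(axa)^*=a^*$.

If $b=a$, then $a=a^2ta$, so $a^2\cR a$. By hypothesis $a=sa^2$ for some
$s\in S^1$. Hence $xa=ata=sa^2ta=sa$, and $xa^2=a$.

Dually $cax=c$. Thus $x$ is the $(b,c)$-inverse of $a$, and the four choices
of $(b,c)$ give the four inverses listed.

\textsc{Matrices.} The map $s\mapsto\tilde s=(s\otimes s)\oplus(0)$ from
$M_n(\CC)$ to $M_{n^2+1}(\CC)$ preserves products and adjoints, so $\tilde x$
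is the value of $\Sigma$ at $\tilde a$. By uniqueness, every unitary that
commutes with $\tilde a$ commutes with $\tilde x$, and hence with
$\tilde x^*$.

Let $\alpha\in\ker a$ and $\beta\in\ker a^*$ be unit vectors, and let
$\varepsilon$ be the last basis vector of $\CC^{n^2+1}$. Both $\tilde a$ and
$\tilde a^*$ vanish on $\alpha\otimes\beta$ and on $\varepsilon$. So
$\tilde a$ commutes with the unitary that exchanges these two vectors and
fixes their orthogonal complement. As
$\tilde x\varepsilon=\tilde x^*\varepsilon=0$, we obtain
$$x\alpha\otimes x\beta=0=x^*\alpha\otimes x^*\beta .$$
Since $\alpha$ and $\beta$ are arbitrary, each of $x$ and $x^*$ vanishes on
$\ker a$ or on $\ker a^*$ (trivially so if $a$ is invertible). This is
(\ref{ends}).

For matrices, both $a^2\cR a$ and $a^2\cL a$ say that $a^2$ has the rank of
$a$. By the previous part, $x$ is a $(b,c)$-inverse with $b,c\in\{a,a^*\}$.
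Finally $a\cR aa^*\cL a^*$ and $a^*\cR a^*a\cL a$, so the core and dual core
inverses are the inverses along $aa^*$ and $a^*a$.
\end{proof}

\begin{example}
The hypothesis on $a^2$ in statement 2 cannot be dropped. Let $T$ be the
unilateral shift on $\ell^2$, and let $e_{ij}$ be the matrix units of
$M_2(\CC)$. On $\ell^2\oplus\CC^2$ put $a=T^*\oplus(e_{11}+e_{12})$ and
$x=T\oplus e_{11}$. Then $axa=a$, $xax=x$ and
$x\cH T\oplus2e_{11}=a(a^*)^2$. So $x$ is the inverse along $a(a^*)^2$, and
it is $*$-determined by $\{a\}$. Its range is neither that of $a$ nor that of
$a^*$, so it is none of the four inverses.
\end{example}

\section{Inverses defined by equations in general semigroups}

One would like theorem \ref{main} to hold in every semigroup, perhaps after
adding a few more constructions to the inverse along a pair. We first observe
that the involution cannot simply be omitted.

\begin{example}
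Let $U=\{0,e_{11},e_{12},e_{22}\}\subseteq M_2(\CC)$. If $D\subseteq U$ has
two or more elements, then $I_D$ or $J_D$ is zero, so an inverse along $D$ is
zero. For $a,d\in U$, the inverse $a^{\parallel d}=d(ad)^\sharp$ lies in $U$
when it exists, because $U$ is finite. So $U$ is closed under inverses along
sets. Yet $U$ determines $e_{21}$, which is the $(e_{22},e_{11})$-inverse of
$e_{12}$.
\end{example}

Without the hypothesis on intersections, no finite enlargement of the list of
constructions is enough, even for finite $*$-regular semigroups. Our example
is built on a rectangular band, a classical source of nontrivial dominions
\cite{HI}.

\begin{theorem}\label{long}
For every $n\geq1$ there are a finite $*$-regular semigroup $S$, a
$*$-subsemigroup $U$ and an element $a\in U$ such that:
\begin{enumerate}
\item $a$ has an outer inverse in $\Dom(U)\setminus U$;
\item $U$ contains the value of every zigzag over $U$ of length at most $n$;
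\item $U$ contains all $(b,c)$-inverses and all inverses along sets formed in
$S$ from elements of $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textsc{Construction.} Put $r=n+1$. Let $B=\{1,2\}^2$, with
$(i,j)(k,l)=(i,l)$ and $(i,j)^*=(j,i)$. For each sign $\sigma\in\{+,-\}$, let
$\Omega^\sigma$ consist of the symbols
$$v^\sigma_{k,j}\quad(0\leq k\leq r,\ j=1,2),\qquad
w^\sigma_k\quad(1\leq k\leq r),$$
where $v^\sigma_{r,1}$ and $v^\sigma_{r,2}$ are identified and written
$v^\sigma_r$. Let $\Omega$ be the disjoint union of $\Omega^+$ and
$\Omega^-$. Define heights by $h(v^\sigma_{k,j})=k$ and
$h(w^\sigma_k)=k-\frac12$, and put $h_1=\lfloor h\rfloor$ and
$h_2=\lceil h\rceil$. The formulas
$$\xi\cdot(i,j)=v^\sigma_{h_i(\xi),j}\quad(\xi\in\Omega^\sigma),\qquad
u\cdot\xi=\xi\cdot u^*$$
define a right and a left action of $B$ on $\Omega$. Both fix $v_r^\pm$ and
change heights by at most $\frac12$.

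Define $P:\Omega\times\Omega\to\{0,1\}$ as follows. Put $P(\xi,\eta)=0$ if
$\xi$ and $\eta$ have opposite signs and either one of them is $v_r^\pm$, or
one is $w_r^\pm$ and the other is some $v^\mp_{k,2}$. Put $P(\xi,\eta)=1$
otherwise. Then $P$ is symmetric and $P(\xi,\xi)=1$. For $\eta$ of sign
opposite to $\sigma$,
\begin{equation}\label{P}
P(v^\sigma_{k,j},\eta)=0\iff k=r\ \text{ or }\ h_j(\eta)=r .
\end{equation}
It follows that
\begin{equation}\label{bal}
P(\xi u,\eta)=P(\xi,u\eta)\qquad(u\in B).
\end{equation}
Indeed, for $u=(i,j)$ each side vanishes exactly when the signs are opposite
and $h_i(\xi)=r$ or $h_j(\eta)=r$.

Let $K=\Omega\times\{0,1\}\times\Omega$ and $S=B\cup K$, with
\begin{gather*}
(\eta,\lambda,\xi)(\eta',\lambda',\xi')
=(\eta,\lambda P(\xi,\eta')\lambda',\xi'),\qquad
(\eta,\lambda,\xi)^*=(\xi,\lambda,\eta),\\
u(\eta,\lambda,\xi)=(u\eta,\lambda,\xi),\qquad
(\eta,\lambda,\xi)u=(\eta,\lambda,\xi u)\qquad(u\in B).
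\end{gather*}
We call $\lambda$ the weight of $(\eta,\lambda,\xi)$. The action laws and
(\ref{bal}) give associativity, and the symmetry of $P$ makes $*$ an
involution. Since $P(\xi,\xi)=1$, we have $ss^*s=s$ for all $s$, so $S$ is
$*$-regular with $s^+=s^*$. Let $\Omega_0$ be the set of elements of height
$0$. As $P=1$ on $\Omega_0\times\Omega_0$, the set
$$U=B\cup(\Omega_0\times\{1\}\times\Omega_0)$$
is a $*$-subsemigroup.

\textsc{Statement 1.} Put $o=v^+_{0,1}$, $o'=v^-_{0,1}$, $a=(o,1,o)$ and
$z=(o,0,o)$. Then $zaz=z\notin U$. Let $f,g:S\to T$ agree on $U$, and put
$$F(\xi,\eta)=f(o,1,\xi)\,g(\eta,1,o).$$
Then $F(\xi u,\eta)=F(\xi,u\eta)$ for $u\in B$. Each action sends
$w_k^\sigma$ to all the $v^\sigma_{k-1,j}$ and $v^\sigma_{k,j}$, and so
connects $\Omega^\sigma$. Since $v_r^\pm$ are fixed, $F(\cdot,v_r^-)$ is
constant on $\Omega^+$ and $F(v_r^+,\cdot)$ is constant on $\Omega^-$. Now
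$$z=(o,1,o)(v_r^-,1,o)=(o,1,v_r^+)(o',1,o),$$
and $(o,1,o)$ and $(o',1,o)$ lie in $U$. Therefore
$$g(z)=F(o,v_r^-)=F(v_r^+,v_r^-)=F(v_r^+,o')=f(z).$$

\textsc{Statement 2.} Suppose that some zigzag of length $m\leq n$ has value
$s\notin U$, and take $m$ minimal. Then $m\geq1$. If $x_i\in U$, the sequence
$x_iu_{2i},u_{2i+1},\dots,u_{2m}$ gives a shorter zigzag with the same value,
and dually if $y_i\in U$. So $x_1,\dots,x_m,y_1,\dots,y_m$ lie in the ideal
$K$. Hence $u_0=x_1u_1$ and $u_{2m}=u_{2m-1}y_m$ lie in $K\cap U$. The first
and last coordinates of $s=u_0y_1=x_mu_{2m}$ are thus in $\Omega_0$, and so
$s$ has weight $0$.

For $k,k'\in K$, let $\pi(k,k')$ be the pair formed by the last coordinate of
$k$ and the first coordinate of $k'$. For $1\leq j\leq m$ put
\begin{align*}
\pi_{2j-2}&=\pi(x_{j-1}u_{2j-2},\,y_j)=\pi(x_ju_{2j-1},\,y_j),\\
\pi_{2j-1}&=\pi(x_j,\,u_{2j-1}y_j)=\pi(x_j,\,u_{2j}y_{j+1}).
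\end{align*}
If $u_t\in B$, then $\pi_{t-1}$ and $\pi_t$ have the form $(\xi u_t,\eta)$
and $(\xi,u_t\eta)$, in some order. In that case $P(\pi_{t-1})=P(\pi_t)$, and
the heights of their second entries differ by at most $\frac12$.

Let $i$ be the least index such that $x_iu_{2i}$ has weight $0$. Then
$i\geq1$, and $x_i$ has weight $1$ because $x_iu_{2i-1}=x_{i-1}u_{2i-2}$
does. It follows that $u_{2i}\in K\cap U$, that $P(\pi_{2i-1})=0$, and that
the second entry of $\pi_{2i-1}$ has height $0$. Let $l<2i$ be the largest
index with $u_l\in K$, and write $\pi_l=(\xi,\eta)$. By the previous
paragraph,
$$P(\xi,\eta)=0,\qquad h(\eta)\leq\tfrac12(2i-1-l)<n .$$
If $l$ is even, then $\xi$ is the last coordinate of $u_l$ and has height
$0$. So (\ref{P}) gives $h(\eta)\geq r-\frac12>n$, a contradiction. If
$l=2j-1$, then $(\xi,\eta)=\pi(x_j,u_l)$. So $x_ju_l=x_{j-1}u_{2j-2}$ has
weight $0$, which contradicts the choice of $i$ since $j\leq i$.

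\textsc{Statement 3.} Let $b,c,u\in U$, and let $x=by=y'c$ be the
$(b,c)$-inverse of $u$. Then $b=y'(cub)$ and $(cub)y=c$. So $x$ is the value
of a zigzag of length $1$, and $x\in U$.

The principal right ideals generated by elements of $U$ are the sets
$\{\alpha\}\times\{0,1\}\times\Omega$ with $\alpha\in\Omega_0$, and the two
sets
$$\{(i,1),(i,2)\}\cup
\big(\{v^\pm_{k,i}:0\leq k\leq r\}\times\{0,1\}\times\Omega\big)
\qquad(i=1,2).$$
A nonempty intersection of some of these is either one of the sets
intersected or $\{v_r^+,v_r^-\}\times\{0,1\}\times\Omega$. The latter is not
principal, as right multiplication preserves first coordinates in $K$. So if
an inverse along $D\subseteq U$ exists, then $I_D=bS^1$ with $b\in D$, and
dually $J_D=S^1c$ with $c\in D$. By theorem \ref{exun} this inverse is a
$(b,c)$-inverse, and the previous case applies.
\end{proof}

\begin{corollary}
Fix any finite list of rigid $*$-systems. There are a finite $*$-regular
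semigroup, a subset $U$ and an outer inverse $z$ of an element of $U$ with
the following property: $z$ is determined by $U$, but it cannot be obtained
from $U$ by any number of products, adjoints, $(b,c)$-inverses, inverses
along sets and applications of the systems in the list.
\end{corollary}

\begin{proof}
Let $\Sigma$ be a system in the list. Apply proposition \ref{det} to the
$*$-semigroup generated by the letters of $\Sigma$ subject to the relations
$\Sigma$. There $X$ is the value of a zigzag, of some length $m(\Sigma)$,
over the $*$-subsemigroup generated by the parameters. Every solution of
$\Sigma$ is a homomorphic image of this one, so its main unknown is the value
of a zigzag of the same length. Now take $n\geq\max_\Sigma m(\Sigma)$ in
theorem \ref{long}. Then $U$ is closed under all the operations listed, while
the outer inverse of statement 1 is determined by $U$ and lies outside $U$.
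\end{proof}

\end{document}
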